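\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\supp}{\operatorname{supp}}
\parskip=\medskipamount

\title{Hamiltonization of Arbitrary Nonholonomic Systems and the Regularity of the Constraint Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every nonholonomic mechanical system with linear constraints is the restriction of an unconstrained autonomous Hamiltonian system on its own phase space, provided that the constraint manifold in phase space is allowed to be non-differentiable. A single $C^1$ Hamiltonian, uniformly close to the energy, serves for all states of nonzero velocity. Locally, for $n$ coordinates and $k$ degrees of freedom, there is a Hamiltonian of class $C^r$ with uniquely solvable equations for each $1<r<n/k$, and the constraint manifold has a H\"older parametrization of any exponent $\alpha<1/r$. We use the Chaplygin sleigh to show that the bound $\alpha r=1$ is sharp.
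\end{abstract}

\section{Introduction}

The question behind this paper was studied by Bloch, Fernandez and Mestdag \cite{BFM}, who took their cue from an attempt at quantization in \cite{QB}. Given a nonholonomic system on a manifold $Q$, is there a Hamiltonian on $T^*Q$ whose canonical equations, restricted to a suitable submanifold, are the nonholonomic equations of motion? They found such Hamiltonians for Euclidean kinetic energies and constraints of the form $\dot s_\alpha=-A_\alpha(r_1)\dot r_2$. Their method is to extend the equations to a second-order system and to solve the inverse problem of the calculus of variations \cite{Douglas} for that system. Since there are infinitely many extensions, the method leaves the question undecided for most systems.

Later work has produced criteria and further classes of examples. The problem was reformulated in terms of isotropic submanifolds in \cite{BFD}. The motions of a purely kinetic system that issue from one point are geodesics of a Riemannian metric, which depends on the point \cite{AMM1}. All motions of a $\phi$-simple Chaplygin system are geodesics after a change of time \cite{AMM2}, and conditions for such geodesic extensions are given in \cite{BM1,BM2}. To our knowledge, no earlier result captures all motions of an arbitrary system. The fact that almost no unconstrained path structure in dimension at least three is variational \cite{KM} suggests that none should exist.

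In this paper we show that the answer is nevertheless always positive, once we stop asking that the submanifold be smooth. We add no variables and we do not change the time. We also need no symmetry, invariant measure or integrability. There are three results.
\begin{itemize}
\item Every system has a global $C^1$ Hamiltonian on the set of nonzero momenta, and on all of $T^*Q$ if there is no potential. The Hamiltonian can be taken arbitrarily close to the energy, and the submanifold arbitrarily close to the usual constraint manifold (Theorem~\ref{global}). The restricted equations are exactly the nonholonomic ones. We do not claim that solutions of the unrestricted equations are unique.
\item Near any state of nonzero velocity there is a Hamiltonian whose unrestricted equations do have unique solutions. It is of class $C^r$ for any given $r<n/k$, where $n=\dim Q$ and $k$ is the rank of the constraint distribution. The submanifold is parametrized by a $C^\alpha$ map, for any given $\alpha<1/r$ (Theorem~\ref{local}).
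\item The loss of smoothness cannot be avoided. The Chaplygin sleigh has no Hamiltonization with $r\le2$ and $\alpha r>1$, and none with a $C^3$ Hamiltonian, however rough the submanifold (Theorem~\ref{sleigh}).
\end{itemize}

The word Hamiltonization is also used for the search for a Hamiltonian form of the equations after reduction by a symmetry group and a change of time \cite{Ehlers,FMB}. That is a different problem, as is the search for a Lagrange--d'Alembert description of given constrained equations \cite{PMM}.

Our tools come from outside mechanics. The local result rests on Whitney's function that is not constant on a connected set of critical points \cite{Whitney}. That function was used in \cite{CZ} to construct invariant sets on which a Hamiltonian is not constant. The global result is an iteration of corrugations in the manner of Nash and Kuiper \cite{Nash,Kuiper}. It also borrows the idea that the gradient of a small function can be approximately prescribed on a purely unrectifiable set \cite{CKOPW,MP,AGPP}. The new difficulty is that the corrugations may move momenta only, and must be carried along by the flow. The condition $\alpha r>1$ is of the kind familiar from Young's integral \cite{Young} and from the rigid side of Onsager's conjecture \cite{CET}.

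Section 2 fixes the definitions. We construct the local Hamiltonians in section 3 and the global ones in section 4. Section 5 treats the sleigh, and section 6 lists what remains open.

\section{Nonholonomic systems}

Let $Q$ be a manifold of dimension $n$, with a Lagrangian $L=\frac12g(v,v)-U(q)$, where $g$ is a Riemannian metric. Let $\D\subset TQ$ be a distribution of rank $k$ with $1\le k<n$. All these data are smooth. We assume $n\ge3$, since otherwise $\D$ is integrable. The system is called \emph{kinetic} if $U=0$.

The Lagrange--d'Alembert principle defines a vector field $\Gamma$ on $\D$ (see \cite{Bl}). We call its integral curves \emph{motions} and write $\Fl_t$ for its local flow. In terms of the momentum $p=g(v,\cdot)$ and of $H_0=\frac12|p|^2+U$, the motions satisfy
\begin{equation}\label{nh}
\dot q=\frac{\partial H_0}{\partial p},\qquad \dot p=-\frac{\partial H_0}{\partial q}+R .
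\end{equation}
The reaction force $R$ is a covector that depends smoothly on $v\in\D$ and annihilates $\D$. The energy $E=\frac12g(v,v)+U$ is therefore conserved. For a kinetic system $R$ is quadratic in $v$. We write $\theta=p\cdot dq$, so that Hamiltonian vector fields are defined by $i_{X_H}d\theta=-dH$.

A \emph{Hamiltonization} on an open set $O\subset\D$ is a pair $(H,F)$ such that
\begin{itemize}
\item $F:O\to T^*Q$ is continuous and maps each vector at $q$ to a covector at $q$;
\item $H$ is a $C^1$ function on a neighbourhood of $\C=F(O)$;
\item for every motion $v(t)$ in $O$, the curve $F(v(t))$ is a $C^1$ solution of Hamilton's equations for $H$.
\end{itemize}
The first of Hamilton's equations then reads $\partial H/\partial p\,(F(v))=v$. Hence $F$ is a homeomorphism onto $\C$, which we call the \emph{constraint manifold}. In \cite{BFM}, $F$ is the restriction to $\D$ of the Legendre transformation of a new regular Lagrangian, and both $F$ and $H$ are smooth. We have only relaxed the regularity. For non-integer $r$, the symbol $C^r$ denotes the usual local H\"older class.

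Our test case will be the Chaplygin sleigh, a planar rigid body of mass $m$ and central moment of inertia $J>0$ that rests on a knife edge. The centre of mass lies on the line of the edge, at a distance $a>0$ from the contact point $z\in\mathbb C$. Let $\varphi$ be the angle of the edge. With a suitable unit of length the equations are
\begin{equation}\label{sl}
\dot z=ue^{i\varphi},\quad \dot\varphi=w,\quad \dot u=w^2/\beta^2,\quad \dot w=-uw,\qquad \beta^2=1+\frac{J}{ma^2}>1 .
\end{equation}
This is a kinetic system with $n=3$ and $k=2$.

\section{Hamiltonians near a state of nonzero velocity}

\subsection{A candidate for a complete integral}

Let $v_0\in\D$ be nonzero. Through its base point $q_0$ choose a hypersurface transverse to $v_0$, with coordinates $y\in\R^{n-1}$. Let $u\in\R^k$ be the components of a vector of $\D$ in a local frame. Consider the motion that leaves the point $y$ of the hypersurface with velocity $u$, and its position $q$ at time $t$. Near $v_0$, both $(y,t,u)$ and $(q,u)$ are coordinates on $\D$. We may therefore write
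\[
(y,t)=\Psi(q,u),
\]
where $\Psi$ is smooth and $\partial\Psi/\partial q$ is invertible. The motions are the solutions of
\begin{equation}\label{rect}
\dot u=0,\qquad \frac{d}{dt}\Psi(q,u)=e_n=(0,\dots,0,1).
\end{equation}

For each fixed $u$, the function $a\cdot\Psi(q,u)$ with $a\in\R^n$ is a complete integral for a Hamiltonian that is linear in the momenta. That Hamiltonian only produces the motions with the given label $u$. To obtain all labels at once, we let the label depend on $a$ and try
\begin{equation}\label{S}
S(q,a)=a\cdot\Psi(q,I(a)).
\end{equation}
The unwanted terms in Jacobi's equations all contain $dI$. So we need a map $I$ that takes every value in an open subset of $\R^k$ at points where $dI=0$. Sard's theorem rules out a smooth $I$, but not one of finite regularity.

\subsection{Maps that are critical along a disc}

Snowflake embeddings in codimension one were constructed in \cite{DT}; see \cite{NR} for recent results on such embeddings. We need a whole range of exponents but no bi-Lipschitz estimate, and for this a folding argument is enough.

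\begin{lemma}\label{snow}
Let $1\le d<m$, $1<r<m/d$ and $0<\alpha<1/r$, and let $B\subset\R^d$ be a closed ball. There are maps $\tau:B\to\R^m$ of class $C^\alpha$ and $I:\R^m\to\R^d$ of class $C^r$ such that $I(\tau(u))=u$ and $dI(\tau(u))=0$ for all $u\in B$.
\end{lemma}

\begin{proof}
After increasing $r$ slightly we may assume that it is not an integer. Fix $\sigma$ with $r<\sigma<\min(m/d,1/\alpha)$, and put $c=m-d$.

For $j\ge4$, consider the periodic curve in $\R\times[\frac12,j-\frac12]$ made of vertical segments of length $j-3$ with spacing $2$, joined alternately at the top and at the bottom by half circles of radius $1$. Parametrize it at constant speed, so that a segment and a half circle together take time $2j$. The speed lies between $\frac12$ and $1$. Let $s(x,y)$ be the point at signed normal distance $y-\frac12$ from the point of the curve with parameter $x$. Then $s$ maps $\R\times[0,1]$ into $\R\times[0,j]$, and its first component is $x/j+O(1)$. There are absolute constants $K_0$ and $\rho_0$ such that $s$ is $K_0$-Lipschitz and
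\[
|z-z'|\le K_0|s(z)-s(z')|\quad\mbox{whenever }|s(z)-s(z')|\le\rho_0 .
\]
The rescaled map $hs(\cdot/h)$ folds $\R\times[0,h]$ into $\R\times[0,hj]$ with the same $K_0$.

Let $\Lambda$ be large and put $j=\Lambda^{(\sigma-1)/c}$, so that $j^d\le\Lambda$. On the slab $\Sigma=\R^d\times[0,1]^c$, fold each of the $dc$ coordinate pairs $(x_i,y_l)$ in turn, with $h$ the current width in the direction $y_l$. Then divide all coordinates by $\Lambda$. The result is a map $f:\Sigma\to\Sigma$ whose $\R^d$-component is $x/A+O(1)$, where $A=j^c\Lambda=\Lambda^\sigma$. With $K=K_0^{dc}$, the map $f$ is $(K/\Lambda)$-Lipschitz, and for some $\rho>0$
\begin{equation}\label{low}
|z-z'|\le K\Lambda\,|f(z)-f(z')|\quad\mbox{whenever }|f(z)-f(z')|\le\rho .
\end{equation}
For $\Lambda>K$, the contraction principle gives a continuous map $\tau:\R^d\to\Sigma$, at bounded distance from $u\mapsto(u,0)$, with $\tau(u)=f(\tau(Au))$.

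Iterate this identity $i$ times. If $|u-u'|\le A^{-i}$, we get $|\tau(u)-\tau(u')|\le C(K/\Lambda)^i$. If $|\tau(u)-\tau(u')|\le\rho(K\Lambda)^{-i}$, then (\ref{low}) gives $|\tau(A^iu)-\tau(A^iu')|\le\rho$, and so $|u-u'|\le CA^{-i}$. As $\Lambda\to\infty$,
\[
\frac{\log(\Lambda/K)}{\log A}\to\frac1\sigma>\alpha,\qquad \frac{\log A}{\log(K\Lambda)}\to\sigma>r .
\]
For large $\Lambda$ we therefore have, on $B$,
\[
|\tau(u)-\tau(u')|\le C|u-u'|^\alpha,\qquad |u-u'|\le C|\tau(u)-\tau(u')|^r .
\]
The second inequality says that $\tau^{-1}$, with all derivatives of orders $1,\dots,\lfloor r\rfloor$ set to zero, is a Whitney jet of class $C^r$ on the compact set $\tau(B)$. By Whitney's extension theorem \cite[Ch.~VI, Theorem~4]{Stein}, such a jet is the restriction of the jet of a $C^r$ map $I$ on $\R^m$.
\end{proof}

\subsection{The local Hamiltonians}

Put $r_*=n/k$ in general. For a kinetic system put $r_*=(n-1)/(k-1)$, which is infinite if $k=1$.

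\begin{theo}\label{local}
Let $1<r<r_*$ and $0<\alpha<1/r$. Every nonzero $v_0\in\D$ has a neighbourhood on which there is a Hamiltonization with $H\in C^r$ and $F\in C^\alpha$. Hamilton's equations for $H$ have $n$ independent commuting first integrals of class $C^r$, and they have a unique solution for every initial condition, on or off $\C$.
\end{theo}

\begin{proof}
Apply Lemma~\ref{snow} with $(d,m)=(k,n)$ to a small ball around the label $u_0$ of $v_0$, and define $S$ by (\ref{S}). The map
\[
p(q,a)=\frac{\partial S}{\partial q}=a\cdot\frac{\partial\Psi}{\partial q}(q,I(a))
\]
is of class $C^r$. The matrix $G_{ij}=\partial p_i/\partial a_j$ is continuous, and it is smooth in $q$ for fixed $a$. Since $dI(\tau(u))=0$,
\begin{equation}\label{G}
G_{ij}(q,\tau(u))=\frac{\partial\Psi^j}{\partial q^i}(q,u),
\end{equation}
which is invertible. Thus $(q,a)$ are $C^r$ coordinates on $T^*Q$ near $(q_0,\tau(u_0))$. We set
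\[
H=a_n,\qquad F(q,u)=\big(q,\,p(q,\tau(u))\big).
\]

Because $\partial p_i/\partial q^j$ is symmetric, $d\theta=\sum G_{ij}\,da_j\wedge dq^i$. The functions $a_j$ therefore commute, and Hamilton's equations become
\[
\dot a=0,\qquad \sum_iG_{ij}(q,a)\,\dot q^i=\frac{\partial H}{\partial a_j}.
\]
For fixed $a$ the second equation is a smooth differential equation for $q$, so solutions are unique. For $a=\tau(u)$ it coincides with (\ref{rect}), by (\ref{G}).

For a kinetic system, rescaling the velocity only rescales the time. We then define $\Psi$ by means of the motions of unit speed, so that the label $u$ lies in $\R^{k-1}$. A state is given by $q$, $u$ and its speed $\lambda$. The motions satisfy $\dot u=0$, $\dot\lambda=0$ and $d\Psi/dt=\lambda e_n$. Apply Lemma~\ref{snow} with $(d,m)=(k-1,n-1)$; if $k=1$ there is no label and we take $\tau=0$. In (\ref{S}) replace $I(a)$ by $I(a_1/a_n,\dots,a_{n-1}/a_n)$. Take $H=\frac12a_n^2$, and let $F$ send $(q,u,\lambda)$ to the point with $a=\lambda(\tau(u),1)$. The same computation applies.
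\end{proof}

The Hamiltonian can thus be taken of class $C^2$ whenever $n>2k$, and for kinetic systems whenever $n\ge2k$. For the sleigh and for Chaplygin's ball we get every $r<2$. For a rigid body rolling on a plane under gravity, such as the rattleback, we get every $r<5/3$.

\section{Global Hamiltonians}

The construction above needs a family of motions that fill configuration space without crossing. It says nothing about conjugate points, recurrence or attractors. We now turn to a method that is insensitive to all of these.

Let $P$ be $T^*Q$ with the zero section removed. We use $v\mapsto g(v,\cdot)$ to identify the set of nonzero vectors of $\D$ with a closed submanifold $M$ of $P$, the usual constraint manifold.

\begin{theo}\label{global}
Every nonholonomic system has a Hamiltonization $(H,F)$ on $M$, with $H\in C^1(P)$, such that:
\begin{enumerate}
\item[(i)] $\C$ is closed in $P$, and the solutions of Hamilton's equations that lie in $\C$ are precisely the images of the motions in $M$;
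\item[(ii)] $H\circ F=E$;
\item[(iii)] $H=H_0$ outside a prescribed neighbourhood $\mathcal N$ of $M$, and $|H-H_0|$ and $|F(v)-g(v,\cdot)|$ are smaller than prescribed positive continuous functions.
\end{enumerate}
For a kinetic system, $H$ and $F$ extend by zero to a Hamiltonization on the whole of $\D$, with $H\in C^1(T^*Q)$.
\end{theo}

\subsection{The equation to be solved}

The spheres on which $q$ and $|p|$ are constant foliate $P$. We call them \emph{leaves}; their dimension is $n-1\ge2$. A smooth embedding $F:M\to P$ is \emph{admissible} if $F(v)$ lies on the leaf of $v$ for every $v$. Such an embedding is proper. Its velocity field
\[
Y_F=dF\circ\Gamma:M\to TP
\]
projects onto $v$ and satisfies $dH_0(Y_F)=0$.

We look for a Hamiltonian of the form $H=H_0\circ\Phi^{-1}$, where $\Phi(q,p)=(q,\psi p)$ and $\psi$ is a positive function on $P$. Suppose that $\Phi$ is a $C^1$ diffeomorphism. Then $\Phi^*d\theta=d\psi\wedge\theta+\psi\,d\theta$. Let $Y$ be a vector with $\theta(Y)>0$ and $dH_0(Y)=0$. We have $d\Phi(Y)=X_H$ if and only if the covector
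\begin{equation}\label{res}
\mathcal R(Y,\psi)=\frac{d\psi(Y)\,\theta+\psi\,i_Yd\theta+dH_0}{\theta(Y)}-d\psi
\end{equation}
vanishes. Note that $\mathcal R(Y,\psi)$ always annihilates $Y$.

To reduce $\mathcal R$, we would like to add to $\psi$ a small function whose differential along the constraint manifold is close to $\mathcal R$. On a fixed smooth manifold this is impossible, as one sees by integrating along curves. It becomes possible after a corrugation of the manifold. We first carry this out in a periodic model.

\subsection{A model problem on the torus}

Let $\T=\R^N/\Z^N$, and let $Z_0\subset\T$ be the image of $\R^m\times\{0\}$, where $m<N$. Let $A$ be an open set of parameters in a Euclidean space. For $a\in A$, let $W_a\subset\R^N$ be a subspace of fixed dimension $d\ge2$ that depends smoothly on $a$ and is not contained in $\R^m\times\{0\}$.

A \emph{shear} is a family of diffeomorphisms of $\T$ of the form
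\[
\Theta_a(y)=y+s(\mu\cdot y)\,\nu(a).
\]
Here $\mu\in\Z^N$, the function $s$ is smooth of period $1$, and $\nu$ is smooth with compact support, with $\nu(a)\in W_a$ and $\mu\cdot\nu(a)=0$. The inverse of a shear is a shear. A \emph{word} is a finite composition of shears.

\begin{lemma}\label{cell}
Let $\zeta_a$ be a covector on $\R^N$ that depends continuously on $a$ and has compact support in $A$. Let $|\cdot|_a$ be a continuous family of norms on covectors, and let $\varepsilon>0$. There are a word $\Theta$ and a function $\chi\in C_c^\infty(A\times\T)$ such that, for all $a$,
\[
|d_y\chi|_a<|\zeta_a|_a+\varepsilon\ \mbox{ on }\T,\qquad |d_y\chi-\zeta_a|_a<\varepsilon\ \mbox{ on }\Theta_a(Z_0).
\]
\end{lemma}

\begin{proof}
We first treat one integer covector. Let $A'\subset A$ be compact and let $\mu,\mu'\in\Z^N$. Suppose that near $A'$ there is a smooth frame $e_1(a),\dots,e_d(a)$ of $W_a$ with $\mu\cdot e_i=\delta_{i1}$ and $\mu'\cdot e_i=\delta_{i2}$. We cut the frame off away from $A'$. Let $Z_a$ be the image of $Z_0$ under some word, and let $\eta>0$. We claim that there are a word $\Theta'$, which moves points as little as we wish, and a smooth function $\chi$ such that, for $a\in A'$,
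\begin{equation}\label{one}
|d_y\chi|_a<|\mu|_a+\eta\ \mbox{ on }\T,\qquad |d_y\chi-\mu|_a<\eta\ \mbox{ on }\Theta'_a(Z_a).
\end{equation}

Fix small numbers $\delta,\eta'>0$. The lift of $Z_0$ to $\R^N$ meets each plane $y+W_a$ in a set of $d$-dimensional measure zero. Words preserve these planes, so the same holds for $Z_a$. Take smooth functions $b:A\times\T\to[0,1]$ that decrease to the indicator function of the compact set $\{(a,y):a\in A',\,y\in Z_a\}$. Their averages
\begin{equation}\label{avg}
\int_{[0,1]^d}b\Big(a,\,y+\delta\sum_i\sin(2\pi t_i)\,e_i(a)\Big)\,dt
\end{equation}
decrease to zero on $A'\times\T$, and by Dini's theorem they do so uniformly. Fix $b$ so that (\ref{avg}) is less than $\eta'$. Note that $b=1$ on $Z_a$.

From now on we suppress $a$. For positive integers $\lambda$ and $\Lambda$, define the words
\[
\Theta_1(y)=y+\delta\sum_{i\ne2}\sin(2\pi\lambda^i\mu'\cdot y)\,e_i,\qquad
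\Theta_2(y)=y+\delta\sin(2\pi\Lambda\,\mu\cdot y)\,e_2 ,
\]
and put
\[
b_1=b\circ\Theta_1,\qquad \bar b(y)=\int_0^1b_1\big(y+\delta\sin(2\pi t)\,e_2\big)\,dt .
\]
As $\lambda\to\infty$, the function $\bar b$ converges to (\ref{avg}), uniformly on $A'\times\T$. To see this, consider the curve in the $d$-torus with coordinates $t_2=t$ and $t_i=\lambda^i(c+\delta\sin2\pi t)$ for $i\ne2$, where $c=\mu'\cdot y$. The Fourier coefficient of index $(k_i)$ of its distribution has modulus
\[
\Big|\int_0^1e^{2\pi i(k_2t+\omega\delta\sin2\pi t)}\,dt\Big|,\qquad \omega=\sum_{i\ne2}k_i\lambda^i .
\]
For a nonzero index this either vanishes, or tends to zero because $|\omega|\to\infty$. So the curve becomes equidistributed, uniformly in $c$. The integrands in (\ref{avg}) form an equicontinuous family, and the uniform convergence follows. Fix $\lambda$ so that $\bar b<\eta'$.

Now set
\[
\chi(y)=\frac1\Lambda\int_0^{\Lambda\mu\cdot y}\Big(b_1\big(y+\delta\sin(2\pi t)\,e_2\big)-\bar b(y)\Big)\,dt .
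\]
The integrand has mean zero in $t$, so $\chi$ is well defined on $\T$, and
\[
d_y\chi=(b\circ\Theta_1\circ\Theta_2-\bar b)\,\mu+O(1/\Lambda).
\]
The coefficient of $\mu$ lies in $[-1,1]$, and it exceeds $1-\eta'$ on $(\Theta_1\circ\Theta_2)^{-1}(Z_a)$. For $\eta'$ small and $\Lambda$ large, (\ref{one}) thus holds with $\Theta'=(\Theta_1\circ\Theta_2)^{-1}$. This word moves points by $O(\delta)$, which proves the claim.

We return to $\zeta$. The real multiples of integer covectors that do not vanish on $W_a$ are dense, and $d\ge2$. We can therefore find finitely many compact sets $A_i$, each with covectors $\mu_i,\mu_i'$ and a frame as above, and real numbers $c_i$, such that $|\zeta_a-c_i\mu_i|_a<\varepsilon/2$ on $A_i$ and the interiors of the $A_i$ cover $\supp\zeta$. Choose smooth functions $\rho_i\ge0$, supported in $A_i$, with $\sum\rho_i\le1$ everywhere and $\sum\rho_i=1$ on $\supp\zeta$. Apply the claim for $i=1,2,\dots$ in succession, with $\eta\max|c_i|<\varepsilon/2$. The second inequality in (\ref{one}) holds on an open set, so it survives the later steps if these move points little enough. The composition of all the words, and the function $\chi=\sum\rho_i(a)c_i\chi_i$, have the required properties.
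\end{proof}

\subsection{Corrugation of the constraint manifold}

Fix a Riemannian metric on $P$; it will be specified in section 4.4. A \emph{flow box} is an open subset of $M$ with coordinates $(t,z)$, ranging over a cube, in which $\Gamma=\partial_t$. Every point of $M$ lies in a flow box. We now insert the periodic model into a flow box at a very small scale, with phases that are constant along the motion.

\begin{lemma}\label{box}
Let $F$ be admissible and let $\varepsilon>0$. Let $\zeta$ be a continuous one-form on $P$ with compact support, such that $F^{-1}(\supp\zeta)$ lies in a flow box and $|\zeta(Y_F)|<\varepsilon|Y_F|$. Let $O$ be an open set that contains $F(M)\cap\supp\zeta$. Then there are an admissible $F'$ and a function $\chi\in C_c^\infty(O)$ with
\[
|\chi|<\varepsilon\ \mbox{ and }\ |d\chi|<|\zeta|+\varepsilon\ \mbox{ on }P,\qquad |d\chi-\zeta|<2\varepsilon\ \mbox{ on }F'(M).
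\]
Moreover, $F'=F$ outside a compact subset of $F^{-1}(O)$, and $Y_{F'}$ can be taken as uniformly close to $Y_F$ as we wish.
\end{lemma}

\begin{proof}
Extend the coordinates of the flow box to coordinates $(t,y)$, $y=(z,z')$, on a tubular neighbourhood of its image. We do this so that $F(M)$ is given by $z'=0$ and $Y_F=\partial_t$. Here $y\in\R^N$ with $N=2n-1$, and $z\in\R^m$ with $m=n+k-1<N$.

On $F(M)$ the vector $\partial_t$ is not tangent to the leaves, because it projects onto $v\ne0$. Nor are the leaves tangent to $F(M)$, because the vectors tangent to both form a space of dimension $k-1<n-1$. Hence $F(M)\cap\supp\zeta$ has an open neighbourhood $A\subset O$ in the chart with the following property. At each $a\in A$, the map $dy$ sends the tangent space of the leaf isomorphically onto a subspace $W_a$ that is not contained in $\R^m\times\{0\}$.

Take a cutoff function $\kappa$ with compact support in $A$, equal to $1$ near $F(M)\cap\supp\zeta$. Let $\zeta'$ be the orthogonal projection of $\kappa\zeta$ onto the annihilator of $\partial_t$. Then $|\zeta'|\le|\zeta|$ everywhere, and $|\zeta'-\zeta|<\varepsilon$ on $F(M)$. Write $\zeta'=\zeta_a\cdot dy$, and apply Lemma~\ref{cell} with the norms given by the metric and with $\varepsilon/2$. We obtain a word $\Theta$, with shears $(\mu_l,s_l,\nu_l)$, and a function $\hat\chi(a,y)$.

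Let $\tilde\nu_l$ be the vector field on $A$ that is tangent to the leaves and has $dy(\tilde\nu_l)=\nu_l$. For $\delta>0$, let $\Xi_l$ be the time-one map of
\[
\delta\,s_l(\mu_l\cdot y/\delta)\,\tilde\nu_l .
\]
It is a diffeomorphism with compact support in $A$ that preserves each leaf. The phase $\mu_l\cdot y$ is constant along $\tilde\nu_l$. Therefore, uniformly as $\delta\to0$,
\[
\Xi_l(a)=a+\delta\,s_l(\mu_l\cdot y/\delta)\,\tilde\nu_l(a)+O(\delta^2),\qquad
d\Xi_l=\mathrm{Id}+s_l'(\mu_l\cdot y/\delta)\,\tilde\nu_l\otimes(\mu_l\cdot dy)+O(\delta).
\]
In particular $d\Xi_l$ is bounded and $d\Xi_l(\partial_t)=\partial_t+O(\delta)$. The composition $\Xi$ of these maps, in the order of the word, thus satisfies
\begin{equation}\label{Xi}
\Xi(a)=a+O(\delta),\qquad d\Xi(\partial_t)=\partial_t+O(\delta),\qquad \frac{y(\Xi(a))}{\delta}=\Theta_a\Big(\frac{y(a)}\delta\Big)+O(\delta).
\end{equation}

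Put $F'=\Xi\circ F$ and $\chi(a)=\delta\,\hat\chi(a,y(a)/\delta)$. Then $F'$ is admissible and $Y_{F'}=Y_F+O(\delta)$. Also $\chi=O(\delta)$ and
\[
d\chi(a)=d_y\hat\chi(a,y(a)/\delta)+O(\delta).
\]
This gives the bounds on $P$. If $a\in F(M)\cap A$, then $y(a)/\delta$ represents a point of $Z_0$. By (\ref{Xi}), $d\chi(\Xi(a))$ then differs from $\zeta'(a)$ by at most $\varepsilon/2+O(\delta)$. Outside $A$, both $\chi$ and $\zeta$ vanish on $F'(M)$. The last bound follows for small $\delta$.
\end{proof}

Fix a complete distance on $TP$. A \emph{fine neighbourhood} of a map $Y:M\to TP$ is the set of continuous maps whose pointwise distance from $Y$ is less than a given positive continuous function.

\begin{propo}\label{stage}
Let $F$ be admissible and let $\mathcal N$ be an open neighbourhood of $F(M)$. Let $\zeta$ be a continuous one-form on $P$ with $\zeta(Y_F)=0$, and let $\varepsilon$ be a positive continuous function on $P$. Then there are an admissible $F'$, with $Y_{F'}$ in any given fine neighbourhood of $Y_F$, and a smooth function $\chi$, supported in $\mathcal N$, such that
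\[
|\chi|<\varepsilon\ \mbox{ and }\ |d\chi|<|\zeta|+\varepsilon\ \mbox{ on }P,\qquad |d\chi-\zeta|<\varepsilon\ \mbox{ on }F'(M).
\]
\end{propo}

\begin{proof}
Take a locally finite cover of $P$ by relatively compact open sets $O_i$, $i\ge1$, such that each $F^{-1}(\overline{O_i})$ lies in a flow box $B_i$. Let $\rho_i$ be a subordinate partition of unity, and put $\varepsilon_i=2^{-i-2}\min_{\overline{O_i}}\varepsilon$. For $i=1,2,\dots$, apply Lemma~\ref{box} to the current embedding $G$, with the data $\rho_i\zeta$, $\varepsilon_i$ and $O_i\cap\mathcal N$. This produces a function $\chi_i$ and a new embedding. At each step we preserve the following conditions:
\begin{itemize}
\item $Y_G$ lies in the given fine neighbourhood, and $G(M)\subset\mathcal N$;
\item $G^{-1}(\overline{O_l})\subset B_l$ and $|\rho_l\zeta(Y_G)|<\varepsilon_l|Y_G|$ for all $l$;
\item $|d\chi_l-\rho_l\zeta|<2\varepsilon_l$ on $G(M)$ for all $l$ already treated.
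\end{itemize}
This is possible because they are open conditions, and a change on a compact set affects only finitely many of them. A compact union of leaves meets only finitely many $O_i$. The embeddings therefore stabilize on every such union, and their limit $F'$ is admissible. Take $\chi=\sum\chi_i$.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem~\ref{global}]
We start from the inclusion $F_0$ of $M$ and from $\psi_0=1$. By (\ref{nh}) and (\ref{res}),
\[
\mathcal R(Y_{F_0},1)=\frac{R\cdot dq}{g(v,v)} .
\]
Extend this to a smooth one-form $\zeta_0$ on $P$ that vanishes on vertical vectors, and in particular on the Euler field $\Delta=p\cdot\partial_p$. Choose the metric on $P$ so that $\Delta$ is a unit vector orthogonal to $\ker d|p|$, and so large on $\ker d|p|$ that $|\zeta_0|<\frac18$. For a kinetic system, we can and do take both $\zeta_0$ and the metric invariant under dilations of the fibres.

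Write $Y_j=Y_{F_j}$. Suppose that we have an admissible $F_j$ with $F_j(M)\subset\mathcal N$ and $\theta(Y_j)>0$, a smooth function $\psi_j$, and a continuous one-form $\zeta_j$ on $P$ such that
\[
\zeta_j=\mathcal R(Y_j,\psi_j)\ \mbox{ along }F_j,\qquad |\zeta_j|<2^{-j-3}.
\]
Since $\zeta_j(Y_j)=0$, Proposition~\ref{stage} applies. It gives $F_{j+1}$ and $\chi_j$, and we may require that $|\chi_j|$ and $|d\chi_j|$ be less than $2^{-j-3}$. Put $\psi_{j+1}=\psi_j+\chi_j$. Then
\[
\mathcal R(Y_{j+1},\psi_{j+1})=\big[\mathcal R(Y_{j+1},\psi_j)-d\chi_j\big]+\frac{d\chi_j(Y_{j+1})\,\theta+\chi_j\,i_{Y_{j+1}}d\theta}{\theta(Y_{j+1})}.
\]
Both terms in the bracket are close to $\zeta_j$. Furthermore $d\chi_j(Y_{j+1})$ is close to $\zeta_j(Y_j)=0$, and $\chi_j$ is small. If the function $\varepsilon$ and the fine neighbourhood in Proposition~\ref{stage} are small enough, the whole expression has norm less than $2^{-j-4}$. We extend it from the closed set $F_{j+1}(M)$ to a continuous one-form $\zeta_{j+1}$ with the same bound, and continue.

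We choose the fine neighbourhoods nested, and shrinking so fast that $Y_j$ converges uniformly to a continuous map $Y$ with $\theta(Y)>0$. Let $F_\infty=\lim F_j$ be its base map. We make one further demand on these choices. Regard $M$ as a submanifold of a Euclidean space, and choose smooth maps $K_j$ from $P$ to that space with $K_j\circ F_j=\mathrm{id}$. Then $dK_j(Y_j)=\Gamma$. We keep all steps after the $j$-th so small that
\begin{equation}\label{labels}
|K_j\circ F_\infty-\mathrm{id}|\le2^{-j},\qquad |dK_j(Y)-\Gamma|\le2^{-j}.
\end{equation}

The functions $\psi_j$ converge in $C^1$ to a function $\psi$ with $|\psi-1|\le\frac14$ and $|d\psi|\le\frac14$. Hence $\psi+\Delta\psi\ge\frac12$. The map $\Phi(q,p)=(q,\psi p)$ is therefore a $C^1$ diffeomorphism of $P$, and it is the identity outside $\mathcal N$. Define
\[
H=H_0\circ\Phi^{-1},\qquad F=\Phi\circ F_\infty .
\]
For each motion $v(t)$, the curve $F_\infty(v(t))$ is of class $C^1$ with velocity $Y(v(t))$, because this holds for each $F_j$ and the convergence is uniform. In the limit $\mathcal R(Y,\psi)=0$, which means that $d\Phi(Y)=X_H$. So $(H,F)$ is a Hamiltonization. Since $F_\infty$ maps each point into its own leaf, it is proper and $H_0\circ F_\infty=E$. This shows that $\C$ is closed, and it proves (ii). We obtain (iii) by taking all steps small enough.

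To complete (i), let $F(v(t))$ be any solution of Hamilton's equations in $\C$. Then $v(t)$ is continuous, and $c(t)=F_\infty(v(t))$ is a $C^1$ curve with $\dot c=Y(v(t))$. Thus
\[
K_j(c(t))-K_j(c(0))=\int_0^tdK_j\big(Y(v(s))\big)\,ds .
\]
By (\ref{labels}) the limit of this identity is $v(t)-v(0)=\int_0^t\Gamma(v(s))\,ds$. So $v(t)$ is a motion.

Finally, let the system be kinetic. As the metric is invariant under dilations, $|\partial_q\psi|+|p|\,|\partial_p\psi|$ is bounded, locally in $q$. Together with $\psi+\Delta\psi\ge\frac12$, this shows that $d\Phi^{-1}$ is bounded near the zero section. Hence $H=O(|p|^2)$ and $dH=O(|p|)$, while $|F(v)|\le\frac54|v|$. The extensions by zero are therefore of class $C^1$ and $C^0$ respectively, and the states of rest are equilibria of both systems.
\end{proof}

\section{Limits to the regularity}

\subsection{The Helmholtz conditions for H\"older constraint manifolds}

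For smooth $F$, the form $F^*d\theta$ is invariant under the flow and vanishes on pairs of vertical vectors. This is the constrained counterpart of the Helmholtz conditions (compare \cite{BFD}). If $F$ is only continuous, $F^*\theta=p(v)\cdot dq$ is still a continuous one-form. Its differential is a two-form whose coefficients are distributions.

\begin{propo}\label{weak}
Let $(H,F)$ be a Hamiltonization with $H\in C^r$ and $F\in C^\alpha$, where $1<r\le2$, $\alpha\le1$ and $\alpha r>1$. Then $\Omega=d(F^*\theta)$ is invariant under the local flow of $\Gamma$, and it vanishes on pairs of smooth vertical vector fields.
\end{propo}

\begin{proof}
In coordinates, regard $q$, $\dot q$, $p$ and $\dot p=-(\partial H/\partial q)\circ F$ as functions on $\D$. Let $\delta$ denote the increment between two points at a distance $h$. Taylor's formula for $H$ gives
\[
\delta(H\circ F)=\dot q\cdot\delta p-\dot p\cdot\delta q+O(h^{\alpha r}).
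\]
The function $\ell=p\cdot\dot q-H\circ F$ therefore satisfies
\[
\delta\ell=p\cdot\delta\dot q+\dot p\cdot\delta q+O(h^{\alpha r}+h^{1+\alpha}).
\]
So $\ell$ is of class $C^1$, and $d\ell=p\cdot d\dot q+\dot p\cdot dq$ is the Lie derivative of $F^*\theta$ along $\Gamma$. It follows that
\[
\Fl_t^*F^*\theta-F^*\theta=d\int_0^t\ell\circ\Fl_s\,ds ,
\]
and hence that $\Omega$ is invariant. The second statement is clear from $\Omega=dp\wedge dq$.
\end{proof}

\subsection{The Chaplygin sleigh}

We work on the part of $\D$ where $w\neq0$ in (\ref{sl}). Let $e_1,e_2,e_3$ generate the two translations of the plane and the rotation about the origin; they leave $u$ and $w$ fixed. Together with $\Gamma$ and the dilation field $\Delta=u\partial_u+w\partial_w$, they form a frame on this part of $\D$.

The fields $\Gamma$ and $e_i$ are invariant under the flow. By homogeneity, $d\Fl_t(\Delta)=\Delta+t\Gamma$. The spatial velocity $\eta(t)$ of a motion is given by
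\[
\eta^1+i\eta^2=\dot z-iwz,\qquad \eta^3=w ,
\]
and $\Gamma-\sum\eta^i(t)e_i$ is vertical at time $t$. Thus $d\Fl_t$ maps both $\Delta-t\Gamma$ and $\Gamma-\sum\eta^i(t)e_i$ to vertical vectors. A two-form $\Omega$ that vanishes on this pair satisfies
\begin{equation}\label{test}
\Omega(\Delta,\Gamma)-\sum_i\eta^i(t)\,\Omega(\Delta,e_i)+\sum_it\,\eta^i(t)\,\Omega(\Gamma,e_i)=0 .
\end{equation}

\begin{lemma}\label{indep}
Along any motion with $w\ne0$, the seven functions $1$, $\eta^i(t)$ and $t\eta^i(t)$ are linearly independent on every time interval.
\end{lemma}

\begin{proof}
The functions are analytic. After an isometry of the plane and an affine change of time, we may assume that
\[
u=\tanh t,\qquad w=\beta/\cosh t,\qquad \varphi=2\beta\arctan e^t .
\]
Put $Z=(\eta^1+i\eta^2)/w$. From (\ref{sl}),
\[
\beta\dot Z=e^{i\varphi}\cosh t,\qquad \beta\ddot Z=G:=e^{i\varphi}(\sinh t+i\beta).
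\]
After division by $w$, a linear relation takes the form
\[
c_0\cosh t+c_1+c_2t+\mathrm{Re}\big((A+tB)Z\big)=0,
\]
with $c_j$ real and $A,B$ complex. Differentiating twice, we get
\begin{equation}\label{rel}
\beta c_0\cosh t+2\,\mathrm{Re}\big(Be^{i\varphi}\big)\cosh t+\mathrm{Re}(AG)+t\,\mathrm{Re}(BG)=0 .
\end{equation}
The functions $\cosh t$, $e^{i\varphi}$ and $G$ are meromorphic in $x=e^t$ near $x=0$, and
\[
\cosh t=\frac1{2x}+\frac x2,\quad \mathrm{Re}\,G=-\frac1{2x}+\Big(\frac12-\beta^2\Big)x+O(x^3),\quad \mathrm{Im}\,G=\frac43\beta(1-\beta^2)x^2+O(x^4).
\]
Since $\beta>1$, these three functions are linearly independent. Because $t=\log x$ is not meromorphic at $x=0$, equation (\ref{rel}) forces $\mathrm{Re}(BG)=0$, and so $B=0$. Then (\ref{rel}) gives $A=0$ and $c_0=0$, and finally $c_1=c_2=0$.
\end{proof}

\begin{theo}\label{sleigh}
On no nonempty open subset of $\D$ does the Chaplygin sleigh have a Hamiltonization such that
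\begin{enumerate}
\item[(a)] $H\in C^r$ and $F\in C^\alpha$, with $1<r\le2$, $\alpha\le1$ and $\alpha r>1$; or
\item[(b)] $H\in C^3$.
\end{enumerate}
\end{theo}

\begin{proof}
We may shrink the open set so that $w\ne0$ on it.

(a) By Proposition~\ref{weak}, equation (\ref{test}) holds in the sense of distributions near a given state, for all small $t$. Its coefficients depend smoothly on the state. By Lemma~\ref{indep} there are seven small times for which the matrix of coefficients is invertible at that state, and hence near it. So $\Omega(\Delta,\Gamma)$ and all $\Omega(\Delta,e_i)$ vanish, that is, $i_\Delta\Omega=0$. But $i_\Delta\Omega=\Delta(p)\cdot dq$. Thus $F$ is locally constant along the rays of $\D$, which contradicts its injectivity.

(b) Compose $\partial H/\partial p$ with the orthogonal projection onto $\D$. This gives a $C^2$ map $\Pi$ from an open set of dimension $6$ to a manifold of dimension $5$, with $\Pi\circ F=\mathrm{id}$. For $c\in\C$, let $T_c$ be the common kernel of the differentials at $c$ of the $C^1$ functions that vanish on $\C$ near $c$.

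We claim that $d\Pi$ maps $T_{F(v)}$ onto $T_v\D$ for some $v$. By Sard's theorem \cite{Sard}, a $C^2$ map from dimension $6$ to dimension $5$ has a dense set of regular values. Let $v$ be one of them. If $\dim T_{F(v)}=6$, we are done. Otherwise $\C$ lies in a $C^1$ hypersurface near $F(v)$, and by invariance of domain it is open in that hypersurface. There $\Pi|_\C$ is a $C^1$ homeomorphism between manifolds of equal dimension. It has a regular point, again by Sard's theorem, and the claim holds at that point.

Let $j:T_v\D\to T_{F(v)}$ be a linear right inverse of $d\Pi$, and put $\Omega=j^*d\theta$. The flow $h_t$ of $H$ is symplectic and of class $C^2$. On $\C$ we have $q\circ h_t=q\circ\Fl_t\circ\Pi$, so the differentials of the two sides agree on $T_{F(v)}$. Hence $dh_t\circ j$ maps $\Delta-t\Gamma$ and $\Gamma-\sum\eta^i(t)e_i$ to vertical vectors, and (\ref{test}) holds at $v$. By Lemma~\ref{indep}, $i_\Delta\Omega=0$. However, $j\Delta$ is a nonzero vertical vector, and the image of $j$ projects onto the tangent space of $Q$. So $i_\Delta\Omega\ne0$, a contradiction.
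\end{proof}

For the sleigh and each $r\in(1,2)$, Theorems~\ref{local} and \ref{sleigh} thus locate the critical exponent exactly. Local Hamiltonizations with $H\in C^r$ and $F\in C^\alpha$ exist for $\alpha<1/r$, and do not exist for $\alpha>1/r$. In particular, no choice of associated second-order system in the method of \cite{BFM} can succeed for this system.

\section{Related Research Directions and Conclusions}

We have seen that the obstruction to Hamiltonizing a nonholonomic system on its own phase space is one of regularity. With a continuous constraint manifold, the motions of nonzero velocity of every system are extremals of an unconstrained action $\int p\cdot dq-H\,dt$. Above the threshold $\alpha r=1$, the Helmholtz conditions return.

Several questions remain open. Theorem~\ref{global} gives uniqueness among the solutions that stay in $\C$, but it does not exclude solutions that leave $\C$. We do not know whether the unique solvability or the H\"older regularity of Theorem~\ref{local} can be achieved globally. In the presence of a potential we have not treated the states of rest, where the denominator in (\ref{res}) vanishes. We have proved sharpness only for the sleigh. Even there, Hamiltonians of regularity between $C^2$ and $C^3$ with a sufficiently rough constraint manifold are not ruled out.

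The motivations given in \cite{BFM} were quantization and numerical integration, and for these the local Hamiltonians seem the more promising. Let $H$ be as in Theorem~\ref{local}, and take any sequence of smooth Hamiltonians that converges to $H$ in $C^1$. By uniqueness and the Arzel\`a--Ascoli theorem, their solutions with initial conditions in $\C$ converge locally uniformly to the nonholonomic motions, and so do the velocities. Every nonholonomic system is therefore locally a limit of smooth Hamiltonian systems on $T^*Q$. It would be interesting to tie the scale of the smoothing to Planck's constant, or to the step size of a symplectic integrator.

\end{document}
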